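# Heteroscedasticity Recovers a Valid Instrument from Invalid Ones: Mendelian Randomization without Homogeneity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several Mendelian randomization methods use heteroscedasticity to identify a causal effect when no instrumental variable (IV) is valid. They assume that the treatment effect, the confounding bias, or both are homogeneous on a chosen scale. We show that homogeneity is unnecessary when polygenic scores are available. In our model the scores act through an unknown number of additive latent pathways. One pathway moves the treatment monotonically. The others may affect the treatment, the outcome and the confounders, and may interact with all of them. We prove that a single variant which changes the variance of the first pathway identifies a valid direction in the space of scores, and hence local average and marginal treatment effects. The variant and all the scores may be invalid. The theorem covers binary, ordered and continuous treatments and outcomes, and needs no rank preservation, completeness, normality or genericity condition. For normal pathway noise we give a root-$n$ estimator based on many weak variants, whose weights need not be estimated consistently. We also show that both homogeneity assumptions of MR MiSTERI can be replaced by an index restriction.

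## 1 Introduction

Mendelian randomization (MR) treats genetic variants, usually single-nucleotide polymorphisms (SNPs), as instruments for a treatment whose effect is confounded (Davey Smith and Ebrahim, 2003). An IV is valid when it meets three requirements:

- **(A1)** Relevance: it predicts the treatment.
- **(A2)** Independence: it is unrelated to the unmeasured confounders.
- **(A3)** Exclusion: it affects the outcome only through the treatment.

If the treatment responds monotonically to a valid IV, averages of causal effects are identified however much those effects vary between individuals (Imbens and Angrist, 1994; Angrist et al., 2000; Heckman and Vytlacil, 2005). Pleiotropy, however, puts (A2) and (A3) in doubt for most SNPs.

Kang et al. (2025) review the remedies. One approach assumes that a majority or plurality of the candidates are valid (Kang et al., 2016; Guo et al., 2018; Li and Guo, 2020). A second lets all be invalid, but takes their direct effects to be orthogonal to their effects on the treatment (Bowden et al., 2015; Kolesár et al., 2015). A third restricts the form of the outcome equation or of effect modification (Guo et al., 2022; D'Haultfœuille et al., 2024; Pan et al., 2024; Liu et al., 2026). Huang et al. (2026) extract a valid component from invalid IVs when its distribution is stable across several populations.

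A further approach uses heteroscedasticity (Rigobon, 2003; Klein and Vella, 2010; Lewbel, 2012). It suits MR because SNPs that change the variance of a trait have been found for many traits (Wang et al., 2019). MR GENIUS and its descendants use the variance of the treatment, and restrict additive interactions with the confounders (Tchetgen Tchetgen et al., 2021; Sun et al., 2022; Ye et al., 2024; Zou et al., 2026). MR MiSTERI (Liu et al., 2020) uses the variance of the outcome. It assumes that neither the additive treatment effect nor the odds ratio selection bias varies with the IV, and it works with a log-linear odds ratio and location-scale errors. Its authors note that a failure of either homogeneity assumption can invalidate the analysis. They list binary outcomes and unrestricted error distributions as topics for further work.

It is therefore natural to ask whether heteroscedasticity has any identifying power once these restrictions are removed. The available answer is negative. Kolesár and Plagborg-Møller (2025) show that in nonlinear models the usual estimands can have the wrong sign, and that the nonparametric identified set is very large. Their explanation is that a change of scale says little about the effect of a change of location.

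In this paper we give a positive answer. Genetic data supply changes of location through polygenic scores, but these changes are contaminated by pleiotropy. A change of scale turns out to reveal which combination of them is uncontaminated. Theorem 1, the main result, proves this in a nonseparable model. To our knowledge it is the first result that identifies local average and marginal treatment effects through heteroscedasticity, with every IV invalid and effect heterogeneity unrestricted. Theorem 2 lets the variant also change the variance of the outcome. Theorem 3 gives an estimator for many weak SNPs. Theorem 4 returns to the setting of MR MiSTERI. Proofs are in the Supplementary Materials.

## 2 Methods

### 2.1 Identification with a Heteroscedastic Treatment and Invalid IVs

We observe a real treatment $A$, a real outcome $Y$ and candidate IVs $Z=(X,W)$. Here $X\in\mathbb R^k$ is a vector of polygenic scores and $W\in\{0,1\}$ is a variant. Given either value of $W$, the support of $X$ is $\mathbb R^k$. Covariates are handled by conditioning and are omitted. Let $Y_a$ be the potential outcome, so that $Y=Y_A$. The model is

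$$
A=h(L,\Theta,U),\qquad Y_a=g(a,\Theta,U,V),\qquad L=s^\top X+\varepsilon_W,\qquad \Theta=CX+cW. \tag{1}
$$

The scalar $L$ is a latent liability for the treatment, and $\Theta\in\mathbb R^d$ collects the pleiotropic pathways. The confounder $U$ and the outcome noise $V$ may have any dimension. The functions $h,g$, the coefficients $s,C,c$, the dimension $d$ and all latent distributions are unknown.

Every component of $Z$ may enter $\Theta$ and so violate (A3). Any function of $(\Theta,U)$ may act as a confounder, so (A2) may fail as well. The effect $Y_a-Y_{a'}$ may depend on both the genotype and the confounders. We make three assumptions.

- **(C1)** Latent pathway: $U$, $V$, $(\varepsilon_0,\varepsilon_1)$ and $Z$ are mutually independent; $s^\top$ and the rows of $C$ are linearly independent; and $h$ is nondecreasing in $L$.
- **(C2)** Relevance: for some $\theta$, the law of $h(l,\theta,U)$ varies with $l$.
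- **(C3)** Heteroscedasticity: $\operatorname{Var}(\varepsilon_0)\ne\operatorname{Var}(\varepsilon_1)$.

The linear independence in (C1) asks for more scores than pleiotropic pathways, and for a liability score that is not a combination of the pleiotropic ones. Assumption (C3) holds, for example, if $W$ interacts with an independent unmeasured environmental factor $E$, so that $\varepsilon_1=\varepsilon_0+E$.

**Condition 1 (Regularity).**

(a) $Ee^{t|\varepsilon_w|}<\infty$ for some $t>0$ and $w=0,1$.

(b) The law $\Pi(l,\theta)$ of $(A,Y)$ obtained by setting $(L,\Theta)=(l,\theta)$ is weakly continuous in $(l,\theta)$.

(c) For each $K$ there is a function $\Lambda_K$ with $\sup_\theta E\Lambda_K(\theta,U)^2<\infty$ such that
$$
|E\psi\{g(a,\theta,u,V)\}-E\psi\{g(a',\theta,u,V)\}|\le\Lambda_K(\theta,u)|a-a'|
$$
for all treatment values $a,a'\in[-K,K]$ and all 1-Lipschitz $\psi$ with $|\psi|\le1$.

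Part (c) is automatic for a binary or integer-valued treatment. We call any specification of (1) that satisfies (C1) and Condition 1 a *structure*.

Let $O_w(x)$ be the observed law of $(A,Y)$ given $Z=(x,w)$. By (C1) there are $\xi,b\in\mathbb R^k$ with
$$
s^\top\xi=1,\qquad C\xi=0,\qquad s^\top b=0,\qquad Cb=c .
$$
We call $\xi$ a *valid direction*, because moving the scores along it changes the liability and nothing else. Write $A(l)=h(L+l,\Theta,U)$ and $Y(l)=Y_{A(l)}$. Then

$$
\{A(l),Y(l)\}\mid Z=(x,w)\ \sim\ O_w(x+l\xi). \tag{2}
$$

An analyst who knew $\xi$ could therefore carry out an ordinary IV analysis.

To find $\xi$, note that a random perturbation of the liability has the same effect as a random perturbation of the scores along $\xi$. This gives

$$
\int O_1(x+e\xi)\,\Pr(\varepsilon_0\in de)=\int O_0(x+b+e\xi)\,\Pr(\varepsilon_1\in de). \tag{3}
$$

The difficulty is that another direction might solve (3) with other noise laws. The following theorem shows that no competing structure can change the causal conclusions in this way.

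**Theorem 1.** *Suppose the data are generated by a structure that satisfies (C2) and (C3), and that at least one of the following holds:*

*(i) the function $u\mapsto|Ee^{iu\varepsilon_1}/Ee^{iu\varepsilon_0}|$ is not periodic;*

*(ii) whenever $v$ is a period of $x\mapsto\{O_0(x),O_1(x)\}$, so is every real multiple of $v$.*

*Let $\tilde\xi$ be a valid direction of any structure with the same observed law. Then there is a $\kappa>0$ such that*
$$
O_w(x+l\tilde\xi)=O_w(x+\kappa l\xi)\qquad\text{for all }x,\ l\text{ and }w .
$$
*Thus the curve of counterfactual laws in (2) is identified, up to the unit in which the liability is measured.*

The competing structure may have a different number of pathways and need not satisfy (C2) or (C3).

Conditions (i) and (ii) exclude very little. Condition (i) follows from (C3) for scale changes of normal, Laplace, logistic or gamma noise. It also holds when $\varepsilon_1=\varepsilon_0+E$ with $E$ independent and non-lattice. Condition (ii) concerns only the observed law. It fails only if that law repeats itself exactly along some direction without being constant along it.

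**Corollary 1.** *Under the conditions of Theorem 1, and assuming the means exist, the following are identified given $Z=z$.*

*(a) The curve $l\mapsto[E\{A(l)-A\mid z\},\,E\{Y(l)-Y\mid z\}]$, up to a rescaling of $l$. Where its first coordinate is nonzero, the ratio of the second to the first is a convex average of the individual causal slopes $\{Y_{A(l)}-Y_A\}/\{A(l)-A\}$.*

*(b) For binary $A$, the average of $Y_1-Y_0$ among the compliers between any two distinct values of $\Pr\{A(l)=1\mid z\}$, and hence the marginal treatment effect over the range of these values.*

*(c) For binary $A$, the law of $Y_0$ and the effect of treatment on the treated (ETT), if $\Pr\{A(l)=1\mid z\}\to0$ as $l\to-\infty$. If this probability also tends to 1 as $l\to\infty$, the law of $Y_1$ and the average treatment effect are identified.*

Parts (a) and (b) are the usual consequences of (2) and monotonicity, and do not depend on $\kappa$. Part (c) holds because $Y(l)$ equals $Y_0$, respectively $Y_1$, with probability tending to one.

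**Remark 1.** Theorem 1 is false without heteroscedasticity. Let $A=X_1+U_1$ and $Y=\beta A+X_2+U_2$. For any $\tilde\beta$,
$$
Y=\tilde\beta A+\{X_2+(\beta-\tilde\beta)X_1\}+\{U_2+(\beta-\tilde\beta)U_1\},
$$
which is again a structure. The identified set for the effect is the whole real line.

**Remark 2.** Full support is used only to determine $O_w$ on $\mathbb R^k$. Among structures with real-analytic $O_w$, it is enough that the support contain an open set. Analyticity holds if an independent nondegenerate normal vector, absorbed into $U$, is added to $(L,\Theta)$. Such a term represents the polygenic contribution that the scores miss.

### 2.2 Identification When the Outcome Is Also Heteroscedastic

Liu et al. (2020) stress that pleiotropic effects often vary between individuals, so that a variant also changes the variance of the outcome. To allow for this, we define an *extended structure* by replacing $\Theta$ in (1) with
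$$
\Theta=CX+cW+\eta_W .
$$
Here $(\eta_0,\eta_1)$ is independent of all other inputs. Each $\eta_w$ takes values in an unknown subspace of outcome-only pathways, that is, a subspace along which $h(l,\cdot,u)$ is constant. Each has an exponential moment and a characteristic function without zeros. The two laws are otherwise unrestricted.

Let $\chi_K(a)=\max\{-K,\min(a,K)\}$.

**Theorem 2.** *Suppose the data are generated by an extended structure that satisfies (C2), (C3) and condition (i) of Theorem 1. Suppose that, for each $K$ and $\theta$, $E\chi_K\{h(l,\theta,U)\}$ approaches its limits exponentially fast as $l\to\pm\infty$. Then the conclusion of Theorem 1 holds for every extended structure with the same observed law.*

The tail condition holds for probit and logistic treatment models, and for additive ones whose errors have an exponential moment.

### 2.3 Estimation and Inference with Many Weak Invalid IVs

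In practice the scores are sums of discrete SNPs, and their true weights are unknown. Let $G_1,\dots,G_p$ be independent, uniformly bounded, standardized allele counts. They are independent of $W$, and $\pi=\Pr(W=1)\in(0,1)$ is known. Model (1) holds with $Z=(G_1,\dots,G_p,W)$ and with unobserved scores $X=\sum_jB_jG_j$. The analyst has working scores $S=\sum_jB_j^\circ G_j\in\mathbb R^k$, whose weights come from an independent study and are treated as fixed.

We observe $n$ independent copies of $(S,W,A,Y)$. The structure is fixed, while $p$ and the weights may depend on $n$. We normalize $\operatorname{Var}(X)=\operatorname{Var}(S)=I$ and assume that
$$
R_n=\operatorname{Cov}(X,S)\to R\ \text{ with }R\text{ invertible},\qquad \delta_n=\sum_{j=1}^p(\|B_j\|+\|B_j^\circ\|)^3\to0 .
$$
Thus $S$ has to be correlated with $X$, but need not converge to it.

The target is the average causal slope in the limiting population, where $X\sim N(0,I)$:
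$$
\beta=\lim_{l\to0}\frac{E\{Y(l)-Y\}}{E\{A(l)-A\}}=\frac{E(\xi^\top X\,Y)}{E(\xi^\top X\,A)} .
$$
The second equality follows from (2) by differentiating the normal density.

In this section $\varepsilon_0$ and $\varepsilon_1$ are normal, with $W$ coded so that $\varepsilon_1$ has the larger variance. Then
$$
O_1(x)=E\,O_0(x+b_*+\xi_*N),\qquad N\sim N(0,1),
$$
where $\xi_*=\{\operatorname{Var}(\varepsilon_1)-\operatorname{Var}(\varepsilon_0)\}^{1/2}\xi$ and $b_*=b+\xi E(\varepsilon_1-\varepsilon_0)$. The laws of $U$ and $V$ remain unrestricted.

Choose a bounded vector $\varphi(A,Y)$ of test functions, such as the four cell indicators when $A$ and $Y$ are binary. Let $q_{m,\Sigma}$ be the ratio of the $N(m,\Sigma)$ density to the $N(0,I)$ density. Fix $\tau\in(0,1/2)$ and $\bar b>0$, and let $\Gamma$ be the set of $\gamma=(\gamma_1,\gamma_2)$ with $\|\gamma_1\|\le\bar b$ and $\|\gamma_2\|^2\le1-2\tau$. Write $\mathbb P_n$ for the sample mean.

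- **Stage 1:** Find the spreading of the scores in group $W=0$ that best reproduces group $W=1$. That is, let $\hat\gamma$ minimize $\int_{\|m\|\le1}\|\mathbb P_n\psi_\gamma(m)\|^2dm$ over $\Gamma$, where
$$
\psi_\gamma(m)=\varphi(A,Y)\Big\{\frac W\pi\,q_{m,\tau I}(S)-\frac{1-W}{1-\pi}\,q_{m+\gamma_1,\,\tau I+\gamma_2\gamma_2^\top}(S)\Big\}.
$$
- **Stage 2:** Use $\hat\gamma_2^\top S$ as the instrument: $\hat\beta=\mathbb P_n(\hat\gamma_2^\top S\,Y)/\mathbb P_n(\hat\gamma_2^\top S\,A)$.

The *spectrum* of a bounded function is the support of its distributional Fourier transform.

**Condition 2.**

(a) $A$ and $Y$ are bounded. The derivatives of $x\mapsto\int f\,dO_0(x)$ up to order three are continuous and bounded, uniformly over $|f|\le1$.

(b) The spectra of the components of $x\mapsto\int\varphi\,dO_0(x)$ are not jointly contained in a countable union of hyperplanes.

(c) $(R^{-1}b_*,R^{-1}\xi_*)$ is an interior point of $\Gamma$.

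Part (b) requires the $k$ scores to act jointly. It holds if an iterated finite difference of some component is integrable and nonzero. Part (c) says that the variance added by the single variant is smaller than the variance of the scores.

**Theorem 3.** *In the setting of this section, under (C1)–(C3) and Conditions 1 and 2,*
$$
\hat\beta-\beta=O_P(n^{-1/2}+\delta_n).
$$
*If $\sqrt n\,\delta_n\to0$, then $\sqrt n(\hat\beta-\beta)$ converges in law to a centered normal variable, whose variance is the limiting variance of the influence function (S6).*

If all weights are $O(p^{-1/2})$, then $\delta_n=O(p^{-1/2})$. The estimator is then consistent whenever $p\to\infty$. It has the root-$n$ rate if $p$ is at least of order $n$, and is asymptotically normal if $p/n\to\infty$.

### 2.4 Identification from Outcome Heteroscedasticity Alone

Adding heteroscedastic outcome noise to the example in Remark 1 does not restore identification. Outcome heteroscedasticity is informative, however, when selection into treatment depends on $Y_0$ itself, as in MR MiSTERI.

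Let $A$ be binary, and let $Z$ have a positive density on an open subset of a Euclidean space. From Liu et al. (2020) we keep only the testable assumption that
$$
Y\mid A=0,Z=z\ \sim\ N\{\mu(z),\sigma^2(z)\}.
$$
For an index $\theta(z)\in\mathbb R^d$ and a bounded function $\varphi$, define
$$
Q_\theta(y,\varphi)=\frac{E\{A\varphi(Y_1)\mid Y_0=y,\theta(Z)=\theta\}}{\Pr\{A=0\mid Y_0=y,\theta(Z)=\theta\}},\qquad
\rho_\varphi(\mu,t,\theta)=E\,Q_\theta(\mu+\sqrt t\,N,\varphi).
$$
We replace their two homogeneity assumptions with the following.

- **(D1)** Index restriction: for some unknown $\theta(\cdot)$ of unknown dimension $d$, $(A,Y_1)$ is independent of $Z$ given $\{Y_0,\theta(Z)\}$, and $0<\Pr(A=1\mid Y_0,Z)<1$. The map $z\mapsto(\mu,\sigma^2,\theta)$ is $C^2$ with Jacobian of rank $d+2$, and each $\rho_\varphi$ is $C^2$ on its range.
- **(D2)** Rank: at each point of that range, the $d$ functionals $\varphi\mapsto\partial_\mu\partial_{\theta_i}\rho_\varphi$ are linearly independent modulo the span of the functionals $\partial_{\theta_i}\rho_\varphi$ and $\partial_{\theta_i}\partial_{\theta_j}\rho_\varphi$.

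Under (D1), both the selection odds ratio and the distribution of individual effects are unrestricted functions of $Y_0$ and $\theta(Z)$.

**Theorem 4.** *Under (D1) and (D2), every specification that satisfies (D1) and generates the observed law has the same law of $(Y_0,Y_1)$ given $A=1$ and $Z$. In particular, the ETT is identified.*

**Remark 3.** Consider the binary-treatment normal model of Liu et al. (2020), with effect $\beta$ and log odds ratio $\gamma y$. Suppose that $\mu$, $\sigma^2$ and the propensity score are $C^2$ with Jacobian of rank three. The observed law is generated by $Y_1=Y_0+\beta$ and treatment odds $\exp\{\theta(z)+\gamma Y_0\}$, where
$$
\theta(z)=\operatorname{logit}\Pr(A=1\mid z)-\gamma\mu(z)-\gamma^2\sigma^2(z)/2 .
$$
So (D1) holds. Here $\partial_\theta\rho=\partial_\theta^2\rho=\rho$, while $\partial_\mu\partial_\theta\rho=\partial_\mu\rho$ is not proportional to $\rho$, because the law of the treated outcome moves with $\mu$. So (D2) holds too. For such data, the MR MiSTERI effect is identified without assuming homogeneity.

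Treating $Y_0$ as the confounder is the device of single proxy control (Park et al., 2024). Wu and Mao (2025) identify joint laws from a stable law of $Y_1$ given $Y_0$ across randomized experiments. Theorem 4 allows confounding and lets both mechanisms vary with an unknown index.

## 3 An Analytic Example

Let $X\sim N(0,I_2)$ and $W\sim\text{Bernoulli}(1/2)$ be independent. Let $(U_1,U_2)$ be standard bivariate normal with correlation $1/2$, and set
$$
A=1\{X_1+\varepsilon_W+U_1>0\},\qquad Y_0=Y_1=1\{X_1/2+\sqrt3X_2/2+U_2>0\}.
$$
Here $\varepsilon_w\sim N(0,v_w)$, with $v_0=0$ and $v_1=1/2$. The treatment has no effect and both scores are invalid.

Two-stage least squares with both scores converges to $1/(1+\sqrt{4/5})\approx0.53$.

The GENIUS estimand based on $W$ is the change in $E\{\operatorname{Cov}(A,Y\mid Z)\mid W\}$ between the two groups, divided by the change in $E\{\operatorname{Var}(A\mid Z)\mid W\}$. By the normal orthant formula it equals
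$$
\frac{\arcsin\frac1{\sqrt5}-\arcsin\frac1{2\sqrt5}-\arcsin\frac12+\arcsin\frac14}{\arcsin\frac12-\arcsin\frac25}\approx-0.29 .
$$
The bias arises because the threshold makes $W$ interact with the confounder on the additive scale.

The valid direction is $\xi=(1,-1/\sqrt3)^\top$, which gives $\beta=0$. Theorem 1 identifies this value without using the probit form. Condition 2(b) holds because $\Pr(A=1,Y=1\mid x,W=0)$ is a bivariate normal distribution function of two linear forms in $x$, and so has a nonzero integrable mixed difference. Condition 2(c) holds for $R=I$ and $\tau<1/6$.

## 4 Discussion

Heteroscedasticity identifies causal effects without homogeneity once it is combined with location shifts, even invalid ones. Both ingredients matter: Remark 1 shows that the shifts alone fail, and Kolesár and Plagborg-Møller (2025) show that the change of variance alone fails.

The approach has its own assumptions, and it does not contain the single-SNP versions of MR GENIUS or MR MiSTERI. It needs continuous scores that act additively on the latent pathways. As in linear methods based on treatment heteroscedasticity, the variant must not change the variance of a pathway that affects both treatment and outcome directly. Equation (3) is a testable implication of the model, but it cannot verify this last requirement.

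The estimation theory is narrower than the identification theory. Theorem 3 treats normal pathway noise, independent SNPs and a variance effect of fixed size. We have not studied finite-sample performance. Root-$n$ estimation with unknown noise laws, efficiency, and the pooling of many weak variance effects remain open.

## References

Angrist, J. D., Graddy, K. and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. *Rev. Econ. Stud.* 67, 499–527.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *J. Amer. Statist. Assoc.* 92, 1171–1176.

Beurling, A. and Helson, H. (1953). Fourier–Stieltjes transforms with bounded powers. *Math. Scand.* 1, 120–126.

Bowden, J., Davey Smith, G. and Burgess, S. (2015). Mendelian randomization with invalid instruments. *Int. J. Epidemiol.* 44, 512–525.

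Davey Smith, G. and Ebrahim, S. (2003). 'Mendelian randomization'. *Int. J. Epidemiol.* 32, 1–22.

D'Haultfœuille, X., Hoderlein, S. and Sasaki, Y. (2024). Testing and relaxing the exclusion restriction in the control function approach. *J. Econometrics* 240.

Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. *J. R. Stat. Soc. B* 80, 793–815.

Guo, Z., Zheng, M. and Bühlmann, P. (2022). Robustness against weak or invalid instruments. arXiv:2203.12808.

Heckman, J. J. and Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica* 73, 669–738.

Huang, S., Robinson, M. and Locatello, F. (2026). Addressing instrument-outcome confounding in Mendelian randomization through representation learning. arXiv:2602.19782.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. *Econometrica* 62, 467–475.

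Kang, H., Guo, Z., Liu, Z. and Small, D. (2025). Identification and inference with invalid instruments. *Annu. Rev. Stat. Appl.* 12.

Kang, H., Zhang, A., Cai, T. T. and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *J. Amer. Statist. Assoc.* 111, 132–144.

Klein, R. and Vella, F. (2010). Estimating a class of triangular simultaneous equations models without exclusion restrictions. *J. Econometrics* 154, 154–164.

Kolesár, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G. W. (2015). Identification and inference with many invalid instruments. *J. Bus. Econ. Statist.* 33, 474–484.

Kolesár, M. and Plagborg-Møller, M. (2025). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. arXiv:2411.10415.

Krantz, S. G. and Parks, H. R. (2002). *A Primer of Real Analytic Functions*, 2nd ed. Birkhäuser.

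Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *J. Bus. Econ. Statist.* 30, 67–80.

Li, S. and Guo, Z. (2020). Causal inference for nonlinear outcome models with possibly invalid instrumental variables. arXiv:2010.09922.

Liu, J., Park, C., Richardson, D. and Tchetgen Tchetgen, E. J. (2026). The multiplicative quasi-instrumental variable model. arXiv:2605.03911.

Liu, Z., Ye, T., Sun, B., Schooling, M. and Tchetgen Tchetgen, E. (2020). On Mendelian randomisation mixed-scale treatment effect robust identification (MR MiSTERI) and estimation for causal inference. arXiv:2009.14484.

Pan, Z., Wang, Z., Zhang, J. and Zhou, Y. (2024). Marginal treatment effects in the absence of instrumental variables. arXiv:2401.17595.

Park, C., Richardson, D. B. and Tchetgen Tchetgen, E. J. (2024). Single proxy control. *Biometrics* 80.

Rigobon, R. (2003). Identification through heteroskedasticity. *Rev. Econ. Stat.* 85, 777–792.

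Rudin, W. (1991). *Functional Analysis*, 2nd ed. McGraw-Hill.

Stein, E. M. (1993). *Harmonic Analysis*. Princeton University Press.

Sun, B., Cui, Y. and Tchetgen Tchetgen, E. (2022). Selective machine learning of the average treatment effect with an invalid instrumental variable. *J. Mach. Learn. Res.* 23.

Tchetgen Tchetgen, E., Sun, B. and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. *Statist. Sci.* 36, 443–464.

Wang, H. et al. (2019). Genotype-by-environment interactions inferred from genetic effects on phenotypic variability in the UK Biobank. *Sci. Adv.* 5, eaaw3538.

Wu, P. and Mao, X. (2025). The promises of multiple experiments: identifying joint distribution of potential outcomes. arXiv preprint.

Ye, T., Liu, Z., Sun, B. and Tchetgen Tchetgen, E. (2024). GENIUS-MAWII: for robust Mendelian randomization with many weak invalid instruments. *J. R. Stat. Soc. B* 86.

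Zou, J., Li, W. and Lin, W. (2026). Using heteroscedasticity for causal discovery under hidden confounding. arXiv:2610.21219.

---

# Supplementary Materials

## Two Lemmas

For a bounded measurable $F$ and a complex measure $m$ with all moments finite, write
$$
F\star m(x)=\int F(x+v)\,m(dv),\qquad \hat m(\omega)=\int e^{i\omega^\top v}m(dv),\qquad \Delta_vF=F(\cdot+v)-F .
$$
Schwartz functions are regarded as measures. The spectrum $\operatorname{sp}F$ is the support of the distribution $\int e^{-i\omega^\top x}F(x)\,dx$. We use five standard facts. The first three are elementary distribution theory (Rudin, 1991, Chapters 6, 7 and 9).

- **(F1)** $\operatorname{sp}F\cap\{\hat m\ne0\}\subset\operatorname{sp}(F\star m)\subset\operatorname{sp}F\cap\operatorname{supp}\hat m$.
- **(F2)** A bounded continuous function with finite spectrum is a linear combination of the corresponding exponentials. If the spectrum is empty, the function is zero.
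- **(F3)** If $F$ is continuous and $B$ is a matrix, the spectrum of $y\mapsto F(x_0+By)$ lies in the closure of $B^\top\operatorname{sp}F$. This follows from (F1), applied to the image of a Schwartz function under $B$.
- **(F4)** If $\lambda$ is smooth and real, and $f$ is smooth with compact support in $\{\lambda''\ne0\}$, then $\sup_l|\int f(u)e^{i\{ul+\lambda(u)t\}}du|=O(t^{-1/2})$ as $t\to\infty$. This is van der Corput's lemma (Stein, 1993, Chapter VIII).
- **(F5)** Outside a discrete set, the zero set of a nonzero real-analytic function on $\mathbb R^2$ is a one-dimensional analytic submanifold (Krantz and Parks, 2002, Chapter 6).

The first lemma says that a function which is uniformly integrable along parallel lines cannot have its spectrum on a curved arc. The comparison of norms in its proof is the classical argument for the smooth case of the theorem of Beurling and Helson (1953).

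**Lemma 1.** *Let $M(u,\lambda)$ be real-analytic on $\mathbb R^2$ with $M(\cdot,0)\not\equiv0$. Let $H(l,t)$ be bounded and continuous with $\operatorname{sp}H\subset\{M=0\}$. Suppose that $\sup_t\int|H(l,t)|\,dl<\infty$, and that the total variation of $H(l,\cdot)$ is bounded uniformly in $l$. Put*
$$
H_u(t)=\int H(l,t)e^{-iul}\,dl .
$$
*Then for all $u_0$ outside a countable set and every $\lambda_0\in\operatorname{sp}H_{u_0}$, the point $(u_0,\lambda_0)$ lies on a straight line of finite nonzero slope on which $M$ vanishes.*

*Proof.* For Schwartz functions $\psi_1,\psi_2$ on $\mathbb R$, let $H^*=H\star(\psi_1\otimes\psi_2)$. It has the same two boundedness properties as $H$, and by Fubini's theorem
$$
H^*_u=\hat\psi_1(u)\,(H_u\star\psi_2). \tag{S1}
$$
We take $\hat\psi_1$ and $\hat\psi_2$ to be nonzero at $u_0$ and $\lambda_0$, and compactly supported in small open intervals $I$ and $J$ around these points.

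If $M(u_0,\lambda_0)\neq0$, choose $I\times J$ to avoid the zero set. Then $H^*=0$, so $\lambda_0\notin\operatorname{sp}H_{u_0}$ by (S1) and (F1). Hence
$$
\operatorname{sp}H_u\subset\{\lambda:M(u,\lambda)=0\}\qquad\text{for every }u.
$$

By (F5), the zero set consists of a discrete set and countably many analytic arcs. On each arc, the coordinate $u$ is constant or has isolated critical points. So for $u_0$ outside a countable set, each zero $(u_0,\lambda_0)$ has a neighborhood $I\times J$ in which the zero set is the graph of an analytic function $\lambda(\cdot)$ on $I$.

With this choice, $H_u^*$ is zero for $u\notin I$, and has spectrum in $\{\lambda(u)\}$ for $u\in I$. By (F2), $H^*_u(t)=f(u)e^{i\lambda(u)t}$, where $f(u)=H_u^*(0)$ is continuous with compact support in $I$. Thus
$$
H^*(l,t)=\frac1{2\pi}\int f(u)e^{i\{ul+\lambda(u)t\}}du .
$$
Suppose that $\lambda_0\in\operatorname{sp}H_{u_0}$. Then $f(u_0)\ne0$ by (S1) and (F1).

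If $\lambda(\cdot)$ is not affine, $\lambda''$ has finitely many zeros on the support of $f$. Approximate $f$ in $L^1$ by smooth functions supported away from those zeros. Then (F4) gives $\|H^*(\cdot,t)\|_\infty\to0$ as $t\to\infty$. By Plancherel's theorem,
$$
\frac{\|f\|_2^2}{2\pi}=\|H^*(\cdot,t)\|_2^2\le\|H^*(\cdot,t)\|_1\,\|H^*(\cdot,t)\|_\infty\to0,
$$
which is a contradiction.

So $\lambda(\cdot)$ is affine, and by analyticity $M$ vanishes on the whole line through its graph. Suppose the slope is zero. Then $\lambda_0\ne0$ because $M(\cdot,0)\not\equiv0$, and $H^*(l,t)=H^*(l,0)e^{i\lambda_0t}$. For some $l$ this has infinite variation in $t$, which is again a contradiction. ∎

The second lemma is a form of the instrumental inequalities of Balke and Pearl (1997). Call $\varphi(a,y)$ a *test function* if it is bounded, Lipschitz, and zero for $|a|\ge K$ for some $K$. Test functions determine a probability law. For a test function and a value of $w$, put
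$$
F_w(x)=\int\varphi\,dO_w(x),\qquad P_w(x)=\int\chi_K(a)\,dO_w(x).
$$
Both are bounded and continuous by Condition 1(b).

**Lemma 2.** *For any structure or extended structure with valid direction $\xi$, there is a constant $c_\varphi$ with the following properties. On every line parallel to $\xi$, $P_w$ is nondecreasing and $F_w$ has total variation at most $c_\varphi$. Moreover,*
$$
|F_w(x+l\xi)-F_w(x)|^2\le c_\varphi\,|P_w(x+l\xi)-P_w(x)|\qquad\text{for all }x,l. \tag{S2}
$$

*Proof.* For treatment values $a\le a'$, and a constant $c_0$ depending only on $\varphi$,
$$
|E\varphi\{a',g(a',\theta,u,V)\}-E\varphi\{a,g(a,\theta,u,V)\}|\le c_0\{1+\Lambda_K(\theta,u)\}\{\chi_K(a')-\chi_K(a)\}.
$$
If both values lie in $[-K,K]$, this follows from Condition 1(c) and the Lipschitz property of $\varphi$. Otherwise it follows because $\varphi$ is Lipschitz and vanishes for $|a|\ge K$.

Put $a=h(l,\theta,u)$ and $a'=h(l',\theta,u)$ with $l\le l'$. Over any partition of the $l$-axis, the increments of $\chi_K\circ h$ are nonnegative and sum to at most $2K$. Averaging over $U$ and the pathway noise gives the first two claims. The square of an increment is at most $2K$ times the increment, so the Cauchy–Schwarz inequality gives (S2). ∎

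## Proof of Theorem 1

A tilde marks the competing structure. By continuity and full support, the two structures give the same $O_w(x)$ at every $x$.

*Step 1: the spectrum lies on an analytic curve.* Fix a test function. Let $\nu_w$ be the law of $wb+\varepsilon_w\xi$, and let $f(x)=\int\varphi\,d\Pi(s^\top x,Cx)$. Then $F_w=f\star\nu_w$, and so $F_0\star\nu_1=F_1\star\nu_0$. Likewise $F_0\star\tilde\nu_1=F_1\star\tilde\nu_0$. Combining the two identities gives
$$
F_w\star(\nu_1*\tilde\nu_0-\nu_0*\tilde\nu_1)=0,\qquad w=0,1. \tag{S3}
$$

Let $\alpha_w(u)=|Ee^{iu\varepsilon_w}|^2$. It is even and real-analytic, with $\alpha_w(0)=1$ and $\alpha_w''(0)=-2\operatorname{Var}(\varepsilon_w)$. Define
$$
M(u,\lambda)=\alpha_1(u)\tilde\alpha_0(\lambda)-\alpha_0(u)\tilde\alpha_1(\lambda).
$$
By (C3), $M(\cdot,0)=\alpha_1-\alpha_0\not\equiv0$. Applying (F1) to (S3) and taking moduli shows that $M(\xi^\top\omega,\tilde\xi^\top\omega)=0$ for all $\omega\in\operatorname{sp}F_w$.

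Fix $w$ and $x_0$, and write
$$
F(l,t)=F_w(x_0+l\xi+t\tilde\xi),\qquad P(l,t)=P_w(x_0+l\xi+t\tilde\xi).
$$
By (F3), $\operatorname{sp}F\subset\{M=0\}$. Lemma 2, applied to each structure, shows that $F$ has uniformly bounded variation in each coordinate. Therefore, for any horizontal vector $v=(v_1,0)$, the function $H=\Delta_vF$ satisfies the hypotheses of Lemma 1.

*Step 2: the possible lines.* Suppose that $\{M=0\}$ contains no line of finite nonzero slope. Then $H_u=0$ almost everywhere for almost every $u$, so $H=0$. As $\varphi$, $x_0$ and $v_1$ are arbitrary, $O_0$ is constant along $\xi$. But by (C2) and monotonicity, there are $K$ and $\theta$ for which $E\chi_K\{h(l,\theta,U)\}$ has different limits as $l\to\pm\infty$. The function $P_0$ has those same limits on a line parallel to $\xi$. This contradiction shows that such a line exists.

Let $r=\alpha_1/\alpha_0$ and $\tilde r=\tilde\alpha_1/\tilde\alpha_0$. As ratios of nonzero analytic functions, they extend to even continuous maps $\mathbb R\to[0,\infty]$. By (C3), $r$ is not constant. If $M$ vanishes on the line $\lambda=\kappa_1u+\lambda_1$ with $\kappa_1\ne0$, then
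$$
r(u)=\tilde r(\kappa_1u+\lambda_1)\qquad\text{for all }u. \tag{S4}
$$
In particular, $\tilde r$ is not constant, and it is periodic if and only if $r$ is.

Two such lines, with slopes $\kappa_1$ and $\kappa_2$, make $\tilde r$ invariant under an affine map of slope $\kappa_2/\kappa_1$. If $|\kappa_1|\ne|\kappa_2|$, that map or its inverse is a contraction, and iterating it shows that $\tilde r$ is constant. So all slopes equal $\pm\kappa$ for a single $\kappa>0$.

By (S4) and evenness, $\tilde r(\kappa_1u+\lambda_1)=\tilde r(\kappa_1u-\lambda_1)$. Thus $2\lambda_1$ belongs to the group of periods of $\tilde r$, which is discrete. Hence there is a $T>0$ such that every intercept $\lambda_1$ lies in $(2\pi/T)\mathbb Z$. Under condition (i), all intercepts are zero and every $T>0$ has this property. Neither $\kappa$ nor $T$ depends on $\varphi$, $w$, $x_0$ or $v$.

*Step 3: a wave equation.* By Lemma 1, for almost every $u$,
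$$
\operatorname{sp}H_u\subset\{\kappa u,-\kappa u\}+(2\pi/T)\mathbb Z .
$$
Let $\psi$ be a Schwartz function with $\hat\psi$ compactly supported. By (F1) and (F2), $H_u\star\psi$ is a finite sum of exponentials with these frequencies. It therefore satisfies
$$
(H_u\star\psi)(t+T)+(H_u\star\psi)(t-T)=2\cos(\kappa uT)\,(H_u\star\psi)(t).
$$
Use uniqueness of the Fourier transform in $l$, and then let $\psi$ run through an approximate identity. Since $H$ is bounded and continuous, we obtain
$$
H(l,t+T)+H(l,t-T)=H(l+\kappa T,t)+H(l-\kappa T,t).
$$
With $e_\pm=(\pm\kappa T,T)$, this reads
$$
\Delta_{e_+}\Delta_{e_-}\Delta_vF=0. \tag{S5}
$$

*Step 4: monotonicity removes one of the two waves.* The function $P$ is bounded and nondecreasing in both coordinates, and both coordinates of $e_+$ are positive. So $P(y+ne_+)\to\sup P$ for every $y\in\mathbb R^2$. Apply (S2) to a horizontal move using the true structure, and to a vertical move using the competing one. This gives
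$$
F(y'+ne_+)-F(y+ne_+)\to0\qquad\text{for all }y,y'\in\mathbb R^2 .
$$

Let $D=\Delta_{e_-}F$. By (S5), $\Delta_vD$ is invariant under translation by $e_+$. By the last display, it tends to zero along $y+ne_+$. Hence $\Delta_vD=0$ for every horizontal $v$, so $D$ depends on $t$ only.

The limit $F_\infty(t)=\lim_{l\to\infty}F(l,t)$ exists and has bounded variation. Since $D(t)=F_\infty(t+T)-F_\infty(t)$, the function $D$ is integrable on $\mathbb R$ and has a continuous Fourier transform.

As a function on $\mathbb R^2$, $D$ has spectrum $\{0\}\times\operatorname{sp}D$, which lies in $\{M=0\}$. So its Fourier transform is supported on the zeros of $M(0,\cdot)=\tilde\alpha_0-\tilde\alpha_1$. These zeros are discrete because $\tilde r$ is not constant. Therefore $D=0$.

As $\varphi$, $w$ and $x_0$ were arbitrary, $T(\tilde\xi-\kappa\xi)$ is a period of $(O_0,O_1)$. Under (i), this holds for every $T>0$. Under (ii), it extends to all real multiples. In either case $O_w$ is constant along $\tilde\xi-\kappa\xi$, which is the assertion. ∎

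## Proof of Theorem 2

Let $\mathcal N$ be the subspace of directions along which the law of $A$ given $Z=(x,w)$ is constant, for all $x$ and $w$. As in Step 2 above, (C2) gives $\xi\notin\mathcal N$.

Replace $Y$ by zero in both structures. The terms $\eta_w$ and $\tilde\eta_w$ then play no role, and Theorem 1 applies. It gives
$$
\tilde\xi=\kappa\xi+\zeta,\qquad\kappa>0,\quad\zeta\in\mathcal N .
$$
We must show that the full law $O_w$ is constant along $\zeta$.

Choose a matrix $C^-$ with $CC^-=I$ and $s^\top C^-=0$. Equation (S3) holds with $\nu_w$ the law of $wb+\varepsilon_w\xi+C^-\eta_w$. The vector $C^-\eta_w$ lies in $\mathcal N$, and so does its counterpart in the competing structure.

Put $F(l,y)=F_w(x_0+l\xi+y)$ for $y\in\mathcal N$. As in Step 1, its spectrum lies in the zero set of
$$
M(u,\lambda)=m_1(\lambda)\,\alpha_1(u)\,\tilde\alpha_0(\kappa u+\lambda^\top\zeta)-m_0(\lambda)\,\alpha_0(u)\,\tilde\alpha_1(\kappa u+\lambda^\top\zeta),\qquad\lambda\in\mathcal N .
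$$
Here $m_0$ and $m_1$ are products of squared moduli of the characteristic functions of the outcome-pathway noise. They are continuous and positive.

Let $H$ be a difference of $F$ along $\xi$ or along $\tilde\xi$, with any step length. On this affine subspace, $P_w$ depends on $l$ only. By the tail condition and Condition 1(a), it approaches its limits exponentially fast. So (S2) gives $|H(l,y)|\le c_1e^{-c_2|l|}$, uniformly in $y$, for some $c_1,c_2>0$.

Take $\lambda_0\in\mathcal N$ with $\lambda_0^\top\zeta\neq0$. If $M(\cdot,\lambda_0)\equiv0$, then $r(u)$ is a positive multiple of $\tilde r(\kappa u+\lambda_0^\top\zeta)$. Evenness then makes $\tilde r$ periodic, and hence $r$ too, contrary to (i). So $M(u_0,\lambda_0)\ne0$ for some $u_0$.

By (F1), there are Schwartz functions $\psi_1$ on $\mathbb R$ and $\psi_2$ on $\mathcal N$ with
$$
\hat\psi_1(u_0)\ne0,\qquad\hat\psi_2(\lambda_0)\ne0,\qquad H\star(\psi_1\otimes\psi_2)=0 .
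$$
Smooth $H$ in $y$ by $\psi_2$. For each $y$, the Fourier transform in $l$ of the result vanishes near $u_0$. It is analytic by exponential decay, so it vanishes identically. Thus $H(l,\cdot)\star\psi_2=0$, and $\lambda_0\notin\operatorname{sp}H(l,\cdot)$ for every $l$.

So $\operatorname{sp}H(l,\cdot)$ is orthogonal to $\zeta$. By (F3) and (F2), $H$ is constant along $\zeta$. Equivalently, for every $t$, $\Delta_{t\zeta}F$ is constant along both $\xi$ and $\tilde\xi$, and hence along $\zeta$. Therefore $\Delta_{nt\zeta}F=n\Delta_{t\zeta}F$ for all $n$. Since $F$ is bounded, $\Delta_{t\zeta}F=0$. ∎

## Proof of Theorem 3

Regard $\psi_\gamma$ as an element of the Hilbert space of square-integrable vector functions on the unit ball. Write
$$
F_0(x)=\int\varphi\,dO_0(x),\qquad \gamma^{(n)}=(R_n^{-1}b_*,R_n^{-1}\xi_*),\qquad \gamma^*=\lim_n\gamma^{(n)},\qquad \epsilon_n=n^{-1/2}+\delta_n .
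$$

*Normal approximation.* The covariance matrices in $\psi_\gamma$ lie between $\tau I$ and $(1-\tau)I$. So the weights $q$, and each of their derivatives in $S$ and $\gamma$, are bounded uniformly in $m$ and $\gamma$.

Replace the $G_j$ one at a time by standard normal variables, as in Lindeberg's method. The first two moments match. So a third-order Taylor expansion shows that the mean of a function of $(X,S)$ changes by $O(\delta_n)$ in total, provided its third derivatives are $O(1+\|S\|)$. By Condition 2(a), this applies to $E\psi_\gamma$ and its derivative in $\gamma$, uniformly in $m$ and $\gamma$. It also applies to $E(SY)$ and $E(SA)$.

After the replacement, $X$ is $R_nS$ plus an independent $N(0,I-R_nR_n^\top)$ vector. Multiplying by $q_{m,\Sigma}(S)$ changes the law of $S$ to $N(m,\Sigma)$. Let
$$
\bar F_n=F_0\star N\{0,\,I-(1-\tau)R_nR_n^\top\},
$$
where the covariance is at least $\tau I$. The mean of $\psi_\gamma(m)$ becomes
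$$
\Psi_n(\gamma)(m)=E\big[\bar F_n(R_nm+b_*+\xi_*N)-\bar F_n\{R_n(m+\gamma_1+\gamma_2N)\}\big].
$$
In particular $\Psi_n(\gamma^{(n)})=0$. Let $\Psi$ be the same expression with $R$ in place of $R_n$. Then $\Psi_n\to\Psi$ uniformly on $\Gamma$, together with the first derivatives.

*Identification.* Suppose $\Psi(\gamma)=0$. The function $\Psi(\gamma)(m)$ is analytic in $m$, so it vanishes on all of $\mathbb R^k$. By (F1), every $\omega$ in the spectrum of a component of $F_0$ satisfies
$$
(\omega^\top\xi_*)^2=(\omega^\top R\gamma_2)^2,\qquad \omega^\top(b_*-R\gamma_1)\in2\pi\mathbb Z .
$$
Condition 2(b) forces $R\gamma_1=b_*$ and $R\gamma_2=\pm\xi_*$.

Let $\mathcal J$ be the derivative of $\Psi$ at $\gamma^*$. If $\mathcal J\dot\gamma=0$, the same argument gives
$$
i\,\omega^\top R\dot\gamma_1-(\omega^\top\xi_*)(\omega^\top R\dot\gamma_2)=0
$$
on these spectra. The real and imaginary parts vanish separately, so $\dot\gamma=0$. Thus $\mathcal J^*\mathcal J$ is invertible, where $\mathcal J^*$ is the adjoint.

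*Expansion.* The function $\psi_\gamma$ and its first two derivatives in $\gamma$ are bounded, and $\Gamma$ is compact. So $\mathbb P_n\psi_\gamma$ and its derivative converge in probability, uniformly on $\Gamma$, to $\Psi$ and its derivative. Neither the criterion nor $\hat\beta$ depends on the sign of $\hat\gamma_2$. With a suitable choice of sign, $\hat\gamma\to\gamma^*$ in probability.

A variance bound and the normal approximation give $\|\mathbb P_n\psi_{\gamma^{(n)}}\|=O_P(\epsilon_n)$. By Condition 2(c), the first-order condition holds with probability tending to one. Expanding it around $\gamma^{(n)}$ gives
$$
\hat\gamma-\gamma^{(n)}=-(\mathcal J^*\mathcal J)^{-1}\mathcal J^*\,\mathbb P_n\psi_{\gamma^{(n)}}+o_P(\epsilon_n).
$$

In the limiting population, put $v=R^\top E\{X(Y-\beta A)\}$ and $d_*=E(\xi_*^\top X\,A)$. The regression of $A$ on $(X,W)$ is continuous in $X$ and nondecreasing along $\xi$. By (C2), it is nonconstant on an open set of lines parallel to $\xi$. Hence $d_*>0$.

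For normal scores $E(S\mid X)=R_n^\top X$. So the definition of $\beta$ and the normal approximation give $E\{\gamma_2^{(n)\top}S(Y-\beta A)\}=O(\delta_n)$. Now substitute the expansion of $\hat\gamma$ into
$$
\hat\beta-\beta=\frac{\hat\gamma_2^\top\,\mathbb P_n\{S(Y-\beta A)\}}{\hat\gamma_2^\top\,\mathbb P_n(SA)} .
$$
This yields $\hat\beta-\beta=\mathbb P_nf_n+o_P(\epsilon_n)$, where
$$
f_n=d_*^{-1}\Big[\gamma_2^{(n)\top}S\,(Y-\beta A)-(0^\top,v^\top)(\mathcal J^*\mathcal J)^{-1}\mathcal J^*\psi_{\gamma^{(n)}}\Big]. \tag{S6}
$$

We have $Ef_n=O(\delta_n)$ and $\sup_nE|f_n|^3<\infty$, which gives the rate. The vector $(X,S)$ converges in law to a normal vector, and the conditional moments of $f_n$ given $(X,S,W)$ are continuous and converge locally uniformly. So $\operatorname{Var}(f_n)$ converges. When $\sqrt n\,\delta_n\to0$, Lyapunov's theorem gives the normal limit. ∎

## Proof of Theorem 4

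By (D1) and Bayes' rule,
$$
\frac{E\{A\varphi(Y)\mid Z=z\}}{\Pr(A=0\mid Z=z)}=\rho_\varphi\{\mu(z),\sigma^2(z),\theta(z)\}. \tag{S7}
$$
The left side is observed, as are $\mu$ and $\sigma^2$. For fixed $\theta$, $\rho_\varphi$ is a normal convolution that converges on an open set of $(\mu,t)$. It therefore satisfies the heat equation $2\partial_t\rho_\varphi=\partial_\mu^2\rho_\varphi$.

Let $\tilde\theta$, $\tilde Q$ and $\tilde\rho$ belong to a competing specification, and fix $z_0$. By the Jacobian condition in (D1), there is a local $C^2$ surface $z(\mu,t)$ through $z_0$ on which the mean is $\mu$, the variance is $t$, and $\tilde\theta$ is constant. Put $\vartheta(\mu,t)=\theta\{z(\mu,t)\}$. By (S7),
$$
\rho_\varphi\{\mu,t,\vartheta(\mu,t)\}=\tilde\rho_\varphi\{\mu,t,\tilde\theta(z_0)\}. \tag{S8}
$$

Apply $2\partial_t-\partial_\mu^2$ to both sides and use the heat equation for $\rho$ and $\tilde\rho$. For every $\varphi$,
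$$
2\sum_i(\partial_\mu\vartheta_i)\,\partial_\mu\partial_{\theta_i}\rho_\varphi
=\sum_i(2\partial_t\vartheta_i-\partial_\mu^2\vartheta_i)\,\partial_{\theta_i}\rho_\varphi-\sum_{i,j}(\partial_\mu\vartheta_i)(\partial_\mu\vartheta_j)\,\partial_{\theta_i}\partial_{\theta_j}\rho_\varphi .
$$
By (D2), $\partial_\mu\vartheta=0$ throughout the neighborhood.

Now set $t=\sigma^2(z_0)$ in (S8). The normal convolutions of $Q_{\theta(z_0)}(\cdot,\varphi)$ and $\tilde Q_{\tilde\theta(z_0)}(\cdot,\varphi)$ agree for $\mu$ in an interval. By uniqueness of the two-sided Laplace transform, the two functions agree almost everywhere. Finally, for bounded $\psi$ and $Y^*\sim N\{\mu(z_0),\sigma^2(z_0)\}$,
$$
E\{\psi(Y_0)\varphi(Y_1)\mid A=1,Z=z_0\}=\frac{E\{\psi(Y^*)\,Q_{\theta(z_0)}(Y^*,\varphi)\}}{E\,Q_{\theta(z_0)}(Y^*,1)} .
$$
The right side is the same under both specifications. ∎
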